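\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\hh}{\mathsf{h}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\tH}{\tilde{\mathrm H}}
\newcommand{\tC}{\tilde{\mathrm C}}
\newcommand{\Hinf}{\mathrm H^{\infty}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\chin}{\chi^{\mathrm{in}}}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}

\title[Overlapping projectors and the tail]
{Overlapping projectors give unicolored Khovanov homology its tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L.~Rozansky~\cite{Ro14b} proved that the Khovanov homology of an $N$-colored B-adequate link stabilizes as $N$ grows, and that the limit categorifies the tail of the colored Jones polynomial. We give a short proof, with the same stable range and the same degree bounds. It rests on the fact that two categorified Jones--Wenzl projectors which share $m$ strands agree with a single larger projector in homological degrees below $m$.
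\end{abstract}

\maketitle
\tableofcontents

\section{Notations and background}

\subsection{Link diagrams and their B-diagrams}
We use the terminology and the gradings of~\cite{Ro14b}. Link diagrams lie on the sphere and have the blackboard framing. The two splicings of a crossing are named so that its Kauffman bracket is $q^{1/2}\mathrm A+q^{-1/2}\mathrm B$. A circle evaluates to $-(q+q^{-1})$.

The \emph{B-diagram} of a diagram $D$ is obtained by B-splicing every crossing and marking its place with a segment. The resulting circles are the \emph{B-circles}, the segments are the \emph{struts}, and we call the two ends of a strut its \emph{feet}. A strut is \emph{adequate} if its feet lie on different B-circles. A diagram is \emph{B-adequate} if all its struts are adequate, and a link is B-adequate if it has such a diagram.

We write $\chi_D$, $\chin_D$ and $\kappa_D$ for the numbers of struts, of inadequate struts and of B-circles. For a B-adequate link $L$, the least value of $\chi_D$ among its B-adequate diagrams is $\chi^!_L$.

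\subsection{Tangles and their Khovanov complexes}
Tangles run from left to right, and endpoints are numbered from the top. In $XY$ the tangle $X$ is to the left of $Y$, in $X\sqcup Y$ it is above $Y$, and $\tr X$ is the braid-like closure of $X$. The identity tangle is $1_n$, and the Temperley--Lieb generators are $e_k$.

The \emph{turnback} $t_k$ is the flat $(n,n-2)$-tangle which joins the left endpoints $k$ and $k+1$. If a flat tangle without circles joins two of its left endpoints, then it joins two adjacent ones, so it has the form $t_k\gamma$. This happens whenever it has fewer endpoints on the right than on the left, and whenever it is an $(n,n)$-tangle other than $1_n$.

We work with Khovanov complexes~\cite{Kh00} over $\mathbb Q$ in Bar-Natan's category of flat tangles and cobordisms~\cite{BN05}. A diagram and its complex are denoted by the same symbol, and $\simeq$ is homotopy equivalence. There are two gradings, with shift functors $\hh$ and $\qq$, and the differential has bi-degree $(-1,1)$. A crossing and a circle are given by
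\begin{equation}\label{eq:bracket}
[\,\hh\,\mathrm A\longrightarrow \mathrm B\,],
\qquad\qquad
\bigcirc\;\cong\;(\qq+\qq^{-1})\,\varnothing ,
\end{equation}
where the arrow is the saddle. The second formula allows us to remove circles from any term. Our crossing is $\hh^{1/2}$ times that of~\cite{Ro14b}, so \emph{no diagram has terms of negative $h$-degree}.

In this normalization the Reidemeister moves act as follows. The third move is a homotopy equivalence. Deleting two crossings by the second move produces a factor $\hh$. Deleting a kink produces $\hh\qq$ if its A-splicing splits off a circle, and $\qq^{-1}$ if its B-splicing does.

Let $\sigma_k=[\,\hh\, e_k\to 1_n]$ be the elementary braid whose B-splicing is the identity. All braids below are products of the $\sigma_k$, without inverses. We need the half twist $\Delta_n$, and the braid $X_{a,b}$ in which the top $a$ strands cross the bottom $b$ strands. They satisfy
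\begin{equation}\label{eq:braids}
\Delta_{a+b}=(\Delta_a\sqcup\Delta_b)X_{a,b},\qquad X_{N,1}=\sigma_N\sigma_{N-1}\cdots\sigma_1 .
\end{equation}

\subsection{Homological conventions}
All complexes are bounded below in the $h$-degree and are finite in each $h$-degree. A complex has \emph{order at least $d$} if it is homotopy equivalent to one without terms of $h$-degree below $d$. We write
\[
X\approx_d Y
\]
if $X$ and $Y$ are connected by a finite chain of degree-preserving chain maps, pointing in either direction, whose cones have order at least $d$. Since no diagram has terms of negative $h$-degree, \emph{the relation $\approx_d$ may be applied inside any larger diagram}. For closed diagrams the long exact sequence of a cone shows that
\begin{equation}\label{eq:les}
X\approx_{N+1}Y\quad\text{yields isomorphisms}\quad
\mathrm H_{i,j}(X)\cong \mathrm H_{i,j}(Y)\quad\text{for } i\le N-1 .
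\end{equation}

A \emph{multi-cone} is a complex with an exhaustive filtration by subcomplexes $0\subset F_0\subset F_1\subset\cdots$ which splits in every degree. Its \emph{pieces} are the summands of the successive quotients. For example, $XZ$ is a multi-cone with one piece $\hh^i\qq^j\gamma Z$ for each term $\hh^i\qq^j\gamma$ of $X$. By the homological perturbation lemma, the pieces may be replaced by homotopy equivalent complexes without changing the homotopy type of the multi-cone. In particular, contractible pieces may be discarded, and a multi-cone has order at least $d$ if all its pieces do.

\subsection{The categorified projector and colored homology}
The categorified Jones--Wenzl projector $P_n$ of~\cite{CK12,Ro14a} is a complex of flat $(n,n)$-tangles. We need only the following two properties, established in~\cite{Ro14a}.
\begin{itemize}
\item[(P1)] $P_n$ has one term $1_n$, in bi-degree $(0,0)$. Every other term is $\hh^i\qq^j\gamma$, where $i\ge1$, $j\ge 0$, and $\gamma\ne 1_n$ has no circles.
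\item[(P2)] $P_n$ becomes contractible when a turnback is attached to either side of it.
\end{itemize}
In particular, $P_1=1_1$.

For $N\ge1$, let $D_N$ be the $N$-cable of $D$ with at least one $P_N$ on every component. The number and the positions of these projectors do not matter (see Corollary~\ref{cor:standard}). The \emph{shifted complex} and the \emph{shifted homology} are
\[
\tC(D_N)=\qq^{\kappa_DN}D_N,\qquad \tH(D_N)=\mathrm H\bigl(\tC(D_N)\bigr).
\]
This is the shifted homology of~\cite{Ro14b}, whose factor $\hh^{\chi_DN^2/2}$ is built into~\eqref{eq:bracket}. By~\cite{CK12,Ro14a}, it is an invariant of the link up to an overall shift of degrees, and it categorifies the colored Jones polynomial $J_{N,D}$ of the framed link presented by $D$:
\begin{equation}\label{eq:euler}
\sum_{i,j}(-1)^jq^{i+j}\dim\tH_{i,j}(D_N)=(-1)^{\kappa_DN}q^{\frac12\chi_DN^2+\kappa_DN}J_{N,D}(q).
\end{equation}

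\section{Results}

\subsection{Overview}
The theorems of this subsection are Rozansky's~\cite{Ro14b}. Our contribution is their proof.

\subsubsection{Degree bounds}
\begin{theorem}\label{thm:bounds}
All B-adequate diagrams $D$ of a link $L$ have the same shifted homology $\tH(D_N)$, which we denote by $\tH(L_N)$. The group $\tH_{i,j}(L_N)$ vanishes in each of the cases
\[
i<0,\qquad j<-\tfrac12 i-\tfrac12\chi^!_L,\qquad j<-i,\qquad j=-i\neq0,
\]
and $\dim\tH_{0,0}(L_N)=1$.
\end{theorem}

\subsubsection{The tail}
The main theorem is the following.
\begin{theorem}\label{thm:main}
From a B-adequate diagram of $L$ one obtains degree-preserving maps
\[
f_N\colon \tH(L_N)\longrightarrow\tH(L_{N+1}),\qquad N\ge 1,
\]
such that $f_N$ is an isomorphism in every $h$-degree $i\le N-1$.
\end{theorem}
The \emph{tail homology} $\Hinf(L)$ is the direct limit of these maps. It coincides with $\tH(L_N)$ in $h$-degrees $i\le N-1$. Hence it is finite-dimensional in each $h$-degree and obeys the bounds of Theorem~\ref{thm:bounds}.

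\subsubsection{The Euler characteristic of the tail}
\begin{theorem}\label{thm:euler}
The series $J_{L,\infty}(q)=\sum_{i,j}(-1)^jq^{i+j}\dim\Hinf_{i,j}(L)$ is well defined. For a B-adequate diagram $D$ of $L$,
\[
J_{N,D}(q)=(-1)^{\kappa_DN}q^{-\frac12\chi_DN^2-\kappa_DN}
\Bigl(J_{L,\infty}(q)+O\bigl(q^{\frac12N-\frac12\chi^!_L}\bigr)\Bigr).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:bounds}, the $h$-degree $i$ contributes only to powers of $q$ with exponent at least $\frac12(i-\chi^!_L)$. This holds both in $J_{L,\infty}$ and in the sum~\eqref{eq:euler}. By Theorem~\ref{thm:main}, the two sums have the same terms with $i\le N-1$.
\end{proof}

\subsubsection{B-reduction}
A \emph{B-reduction} of a B-adequate diagram is a sequence of moves of two kinds on its B-diagram. The first deletes one of two struts which join the same pair of circles. The second deletes a circle with exactly one foot, together with its strut.
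\begin{theorem}\label{thm:reduction}
B-reduction does not change the tail homology.
\end{theorem}

\subsection{Statements for arbitrary diagrams}
The proofs do not require adequacy. The next two theorems are Theorems~2.12 and~2.13 of~\cite{Ro14b}.

\begin{theorem}\label{thm:boundsD}
For any diagram $D$, the group $\tH_{i,j}(D_N)$ vanishes in each of the cases
\[
i<0,\qquad j<-\tfrac12i-\tfrac12\chi_D-\tfrac32\chin_D,\qquad j<-i-\chin_D .
\]
If $D$ is B-adequate, then $\tH_{i,-i}(D_N)=0$ for $i>0$, and $\dim\tH_{0,0}(D_N)=1$.
\end{theorem}

\begin{theorem}\label{thm:mainD}
For any diagram $D$ there are degree-preserving maps $f_N\colon\tH(D_N)\to\tH(D_{N+1})$ which are isomorphisms in $h$-degrees $i\le N-1$.
\end{theorem}

Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:mainD}. Theorem~\ref{thm:bounds} follows from Theorem~\ref{thm:boundsD}. Indeed, for a B-adequate diagram, $(0,0)$ is the lexicographically smallest bi-degree with non-zero homology. This fixes the overall shift, so all B-adequate diagrams of $L$ give the same groups, and we may use one with $\chi_D=\chi^!_L$.

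The method also recovers a theorem of C.~Lee~\cite{Le18}, which had been conjectured in~\cite{Ro14b}.
\begin{theorem}\label{thm:inadequate}
If $D$ is not B-adequate, then $\tH_{i,j}(D_N)=0$ for $i\le N-1$.
\end{theorem}

\subsection{Discussion}
The tail of the colored Jones polynomial was established by C.~Armond~\cite{Ar13} for B-adequate links, and independently by S.~Garoufalidis and T.~L\^e~\cite{GL15} for alternating links. Rozansky's categorification passes from $D_{N+1}$ to $D_N$ by three kinds of local transformations. Each has its own estimate, and the estimates use a colored Khovanov bracket and several recurrence relations between projectors. The delicate case is a B-circle with struts on both sides, where a spare strand has to be carried over the cabled crossings. M.~Willis~\cite{Wi16} follows the same strategy for Khovanov homotopy types.

Our proof of Theorem~\ref{thm:mainD} uses two local estimates: a half twist approximates a projector, and so does a pair of overlapping projectors. The first estimate removes all crossings. The second is used twice on each B-circle, to separate the struts on its two sides and then to detach a strand. The spare strand then crosses the cable only once and disappears by a Reidemeister move. No result of~\cite{Ro14b} is used.

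Several ideas come from earlier work.
\begin{itemize}
\item For polynomials, the replacement of crossings by projectors is due to Armond and O.~Dasbach~\cite{AD11,Ar13}, and the removal of strands one at a time is due to Armond~\cite{Ar13}. That a cabled crossing is homologically close to a projector is shown in the appendix of~\cite{Ro14b}.
\item Armond and Dasbach~\cite{AD17} showed that struts on opposite sides of a circle can be exchanged without changing the polynomial tail, and they used this to sort the struts. Proposition~\ref{prp:exchange} categorifies their theorem, and Lemma~\ref{lem:overlap} is a homological counterpart of their skein computation.
\item Pulling a turnback through a twist is the method of M.~Sto\v si\'c~\cite{St07} and of~\cite{Ro14a}.
\item Section~\ref{sec:bounds} keeps the state sum and the final inequalities of~\cite{Ro14b}, and it uses an induction over crossings from~\cite{Ro14a}. Two short counting arguments replace the colored bracket formula and the purging of projectors along a circle.
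\end{itemize}
As far as we know, Lemma~\ref{lem:overlap} and its use for the whole stabilization are new.

Our maps $f_N$ come from a zigzag of chain maps in the stable range and are zero above it. Like Rozansky's maps, they involve auxiliary choices on the diagram. We do not claim that they equal his. The two direct limits are isomorphic, since in $h$-degree $i$ each of them is $\tH_{i,\bullet}(D_N)$ for any $N>i$.

\section{Three tools}

\subsection{A test by turnbacks}
\begin{lemma}\label{lem:test}
Let $X$ be a complex with $n$ right endpoints. If $Xt_k$ has order at least $d$ for all $1\le k<n$, then $X\approx_{d+1}XP_n$. If all $Xt_k$ are contractible, then $X\simeq XP_n$.
\end{lemma}
\begin{proof}
By (P1), $1_n$ is a subcomplex of $P_n$. The cone of the inclusion $X\to XP_n$ is equivalent to the quotient. The quotient is a multi-cone of pieces $\hh^i\qq^jXt_k\gamma$ with $i\ge1$.
\end{proof}
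Any $n$ consecutive endpoints of a tangle can serve as its right endpoints, and the lemma also holds with left and right exchanged. The following consequences are standard.

\begin{corollary}\label{cor:standard}\leavevmode
\begin{itemize}
\item[(a)] $P_n$ absorbs any $\sigma_k$, and any $P_m$ with $m\le n$, attached to consecutive endpoints on one of its sides.
\item[(b)] A strand can slide over or under a projector.
\item[(c)] Properties \textup{(P1)} and \textup{(P2)} determine $P_n$ up to homotopy equivalence. In particular, $P_n$ may be reflected or rotated by $180^\circ$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (a) follows from $P_ne_k\simeq0$ and Lemma~\ref{lem:test}. For (b), let $Y$ consist of a strand which passes over, or under, an $n$-cable. A turnback of the cable gets past this strand by a second Reidemeister move, so Lemma~\ref{lem:test} gives
\[
(P_n\sqcup1_1)Y\;\simeq\;(P_n\sqcup1_1)Y(1_1\sqcup P_n)\;\simeq\; Y(1_1\sqcup P_n).
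\]
For (c), if $P'_n$ is another such complex, then the lemma gives $P_n\simeq P_nP_n'\simeq P'_n$.
\end{proof}

\subsection{A half twist approximates a projector}
\begin{lemma}\label{lem:twist}
The complex $\Delta_nt_k$ has order at least $n-1$. Consequently,
\begin{equation}\label{eq:twist}
\Delta_n\approx_nP_n,\qquad (P_a\sqcup P_b)X_{a,b}\approx_{a+b}P_{a+b}.
\end{equation}
\end{lemma}
\begin{proof}
The two strands of $\Delta_n$ joined by $t_k$ cross each other once, and every other strand passes over both or under both. Pull the turnback to the left along them. This takes $n-2$ second Reidemeister moves and leaves one kink:
\[
\Delta_nt_k\;\simeq\;\hh^{n-2}\,\sigma_{n-k}t_{n-k}\Delta_{n-2}\;\simeq\;\hh^{n-1}\qq\;t_{n-k}\Delta_{n-2}.
\]
By Lemma~\ref{lem:test} and absorption, $\Delta_n\approx_n\Delta_nP_n\simeq P_n$. By absorption and~\eqref{eq:braids},
\[
(P_a\sqcup P_b)X_{a,b}\simeq(P_a\sqcup P_b)\Delta_{a+b}\approx_{a+b}(P_a\sqcup P_b)P_{a+b}\simeq P_{a+b}.\qedhere
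\]
\end{proof}

\subsection{Overlapping projectors merge}
\begin{lemma}\label{lem:overlap}
For $a,b,m\ge1$,
\[
(P_{a+m}\sqcup1_b)(1_a\sqcup P_{m+b})\;\approx_{m+1}\;P_{a+m+b},
\]
and the same holds with the two factors in the opposite order. In pictures,
\[
\begin{tikzpicture}[baseline=-3,scale=0.5]
\foreach \y/\lab in {1/a,0/m,-1/b}
 {\draw[very thick] (0,\y) node[left]{$\scriptstyle \lab$} -- (3,\y);}
\draw[fill=white] (0.8,-0.4) rectangle (1.2,1.4);
\draw[fill=white] (1.8,-1.4) rectangle (2.2,0.4);
\end{tikzpicture}
\quad\approx_{m+1}\quad
\begin{tikzpicture}[baseline=-3,scale=0.5]
\foreach \y in {1,0,-1}{\draw[very thick] (0,\y) -- (2,\y);}
\draw[fill=white] (0.8,-1.4) rectangle (1.2,1.4);
\end{tikzpicture}
\quad\approx_{m+1}\quad
\begin{tikzpicture}[baseline=-3,scale=0.5]
\foreach \y in {1,0,-1}{\draw[very thick] (0,\y) -- (3,\y);}
\draw[fill=white] (0.8,-1.4) rectangle (1.2,0.4);
\draw[fill=white] (1.8,-0.4) rectangle (2.2,1.4);
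\end{tikzpicture}\;.
\]
\end{lemma}
\begin{proof}
The two statements are reflections of each other, so we prove the first. Since $m+b\ge m+1$, formula~\eqref{eq:twist} allows us to replace its left side by
\[
Z=(P_{a+m}\sqcup1_b)(1_a\sqcup\Delta_{m+b}).
\]
By absorption, $ZP_{a+m+b}\simeq P_{a+m+b}$. In view of Lemma~\ref{lem:test}, it is enough to show that every $Zt_k$ has order at least $m$.

For $k>a$ the turnback is attached to $\Delta_{m+b}$, and Lemma~\ref{lem:twist} gives order at least $m+b-1\ge m$.

For $k\le a$, expand the half twist into its cube of resolutions. Then $Zt_k$ is a multi-cone of pieces $\hh^i(P_{a+m}\sqcup1_b)\gamma t_k$, where $\gamma$ is a product of $i$ Temperley--Lieb generators. If $i<m$, then one of the generators $e_{a+1},\dots,e_{a+m}$, say $e_l$, does not occur in this product. So a horizontal line between the strands $l$ and $l+1$ misses $\gamma t_k$. The part above that line has $l$ endpoints on the left and only $l-2$ on the right, because $k+1\le l$. It therefore attaches a turnback to $P_{a+m}$, and the piece is contractible. Only pieces with $i\ge m$ remain.
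\end{proof}

\section{The maps $f_N$}

\subsection{Flat networks}
Let $\bn$ assign a positive integer $n_c$ to each B-circle $c$ of a B-diagram. We define a crossingless network as follows. Replace $c$ by its $n_c$-cable, carrying a projector $P_{n_c}$. For each strut, with feet on $c$ and $c'$, draw the two cables together along the strut and pass them side by side through one projector $P_{n_c+n_{c'}}$. We call this projector the \emph{box} of the strut; the case $c=c'$ is allowed. Let $\Gamma(\bn)$ be the complex of this network, shifted by $\qq^{\sum_cn_c}$.

By absorption, the projector $P_{n_c}$ may be moved or repeated anywhere on its cable, and it may be omitted if $c$ has a foot.

\begin{proposition}\label{prp:flat}
$\tC(D_N)\approx_{2N}\Gamma(N,\dots,N)$.
\end{proposition}
\begin{proof}
Read along the arcs of its B-splicing, a cabled crossing is the braid $X_{N,N}$. Put projectors on its two left legs and use~\eqref{eq:twist} to replace it by $P_{2N}$. Do this at every crossing.
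\end{proof}

\subsection{Exchanging struts}
Suppose that two neighboring feet on a B-circle $c$ belong to struts which lie on opposite sides of $c$. An \emph{exchange} slides these feet past each other.

\begin{proposition}\label{prp:exchange}
If $\Gamma$ and $\Gamma'$ differ by an exchange on $c$, then $\Gamma(\bn)\approx_{n_c+1}\Gamma'(\bn)$.
\end{proposition}
\begin{proof}
The two boxes overlap in the $n_c$ strands of $c$. By Lemma~\ref{lem:overlap}, in either order they can be replaced by the same single projector.
\end{proof}

\subsection{Removing a strand from one circle}
\begin{proposition}\label{prp:strand}
Let $\bn$ and $\bn'$ agree except on one circle $c$, where $n_c=N$ and $n'_c=N+1$. Then $\Gamma(\bn')\approx_{N+1}\Gamma(\bn)$.
\end{proposition}
\begin{proof}
In this proof $\approx$ means $\approx_{N+1}$. Cut $c$ at a point and draw it as a horizontal line. By Proposition~\ref{prp:exchange}, applied to both colorings, we may assume that all feet of struts above the line precede all feet of struts below it. The parts of the network on the two sides of $c$ are connected only through the cable of $c$. Hence, when $c$ has color $n$, the network is
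\[
\tr(U_nP_nV_n).
\]
Here $U_n$ and $V_n$ are networks with $n$ endpoints on each side. The network $U_n$ consists of the first stretch of the cable and everything on the upper side of $c$. The network $V_n$ consists of the second stretch and everything on the lower side.

We first detach the bottom strand of $c$ from the upper boxes. At the leftmost upper foot the box is $P_{a+N+1}$ for some $a\ge1$. Lemma~\ref{lem:overlap}, with $m=N$ and $b=1$, gives
\[
P_{a+N+1}\approx(P_{a+N}\sqcup1_1)(1_a\sqcup P_{N+1}).
\]
The bottom strand now bypasses the box. The new $P_{N+1}$ on its right is absorbed by the box at the next upper foot, or by the middle projector if there is none. Repeating this at every upper foot, from left to right, we obtain the first of the relations
\[
U_{N+1}P_{N+1}\approx(U_N\sqcup1_1)P_{N+1},\qquad
P_{N+1}V_{N+1}\approx P_{N+1}(1_1\sqcup V_N).
\]
The second follows in the same way, by detaching the top strand at the lower feet from right to left. A box with both feet on $c$ is simply treated twice.

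One projector $P_{N+1}$ remains. By~\eqref{eq:twist} we may replace it by $(P_N\sqcup1_1)X_{N,1}$, so
\[
U_{N+1}P_{N+1}V_{N+1}\;\approx\;(U_NP_N\sqcup1_1)\,X_{N,1}\,(1_1\sqcup V_N)\;\simeq\;(U_NP_NV_N\sqcup1_1)\,X_{N,1}.
\]
In the last step the single strand of $X_{N,1}$ is swept across $V_N$, by second Reidemeister moves and Corollary~\ref{cor:standard}(b). Both sides have $N$ crossings, so the powers of $\hh$ cancel.

Now take the closure. The crossing $\sigma_N$ in $X_{N,1}=\sigma_N\cdots\sigma_1$ becomes a kink whose B-splicing splits off a circle. Therefore
\[
\tr(U_{N+1}P_{N+1}V_{N+1})\;\approx\;\qq^{-1}\tr(U_NP_NV_N\,\sigma_{N-1}\cdots\sigma_1)\;\simeq\;\qq^{-1}\tr(U_NP_NV_N).
\]
The braid is absorbed by the projector immediately to its left. The factor $\qq^{-1}$ cancels the extra factor $\qq$ in the definition of $\Gamma(\bn')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mainD}}
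Apply Proposition~\ref{prp:strand} to the B-circles one after another. Since $2N\ge N+1$, Proposition~\ref{prp:flat} extends the result to a chain
\[
\tC(D_N)\approx_{N+1}\Gamma(N,\dots,N)\approx_{N+1}\Gamma(N+1,\dots,N+1)\approx_{N+1}\tC(D_{N+1}).
\]
By~\eqref{eq:les}, this chain induces degree-preserving isomorphisms in $h$-degrees $i\le N-1$. Let $f_N$ be their composition in these degrees, and zero in higher degrees. \qed

\section{Proof of Theorem~\ref{thm:boundsD}}\label{sec:bounds}

\subsection{A cabled crossing}
The $4N$ endpoints of $X_{N,N}$ form four legs. For $0\le k\le N$, let $T_k$ be the flat tangle in which $k$ nested arcs join the two left legs, $k$ nested arcs join the two right legs, and the other $2(N-k)$ strands are horizontal. Thus $2k$ arcs of $T_k$ run along the strut.

\begin{lemma}\label{lem:crossing}
In the presence of a projector on each leg, $X_{N,N}$ is homotopy equivalent to a multi-cone of pieces $\hh^i\qq^jT_k$ with $i\ge k^2$ and $j\ge0$.
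\end{lemma}
\begin{proof}
Every product of the $\sigma_l$ is equivalent to a complex with terms $\hh^i\qq^j\gamma$, where $j\ge0$ and $\gamma$ is a product of at most $i$ generators which contains no circles. This follows by attaching the crossings one at a time. If $\gamma$ joins its right endpoints $l$ and $l+1$, then $\gamma\sigma_l\simeq\hh\qq\,\gamma$. Otherwise $\gamma\sigma_l=[\,\hh\,\gamma e_l\to\gamma\,]$, and no circle appears.

By (P2) we may discard each $\gamma$ in which an arc has both ends on one leg. In the remaining terms no arc joins diagonally opposite legs. Such an arc would separate the other two legs, and their $2N$ endpoints would have only $2N-2$ possible partners. So the remaining terms are the tangles $T_k$.

For $|r|<k$, the horizontal line between the strands $N+r$ and $N+r+1$ separates the ends of $2(k-|r|)$ arcs of $T_k$. Only the generator $e_{N+r}$ meets this line, and it does so twice. Hence a product equal to $T_k$ has at least $\sum_{|r|<k}(k-|r|)=k^2$ factors.
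\end{proof}

\subsection{Counting circles}
Let $\bk$ assign a number $0\le k_v\le N$ to each strut $v$. Let $D_\bk$ be obtained from $D_N$, with projectors on all legs of all crossings, by replacing the crossing $v$ with $T_{k_v}$. Put
\[
\|\bk\|=\sum_vk_v^2,\qquad
w(\bk)=\sum_{v\text{ adequate}}k_v\;+\sum_{v\text{ inadequate}}2k_v .
\]

\begin{lemma}\label{lem:circles}
If $\mathrm H_{i,j}(D_\bk)\neq0$, then $j\ge-\kappa_DN-w(\bk)$. The inequality is strict if $\bk\ne0$.
\end{lemma}
\begin{proof}
Call a complex \emph{good} if it is homotopy equivalent to one whose terms have no circles and have non-negative $q$-shifts. Attaching one side of a projector to consecutive endpoints of a good complex gives a good complex. It suffices to check this for a single term $\gamma$. If $\gamma$ joins two of these endpoints, then the result is contractible by (P2). If it does not, then no circles are created, and (P1) applies.

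Cut the $2k_v$ arcs which run along each strut $v$. Also cut the cable of each B-circle at one place. If $\bk\neq0$, make one of the latter cuts at a foot with $k_v>0$, where only $N-k_v$ strands follow the circle. The network falls into strips, one for each B-circle. A strip is built from left to right by adding disjoint arcs and by attaching projectors along one side, so its complex is good.

Now glue the simplified strips back together. Each term becomes a collection of circles with a non-negative $q$-shift, and each circle passes through a cut point. At most $\kappa_DN$ circles pass through the cuts of the cables, and fewer if $\bk\ne0$. Every other circle passes through a cut point on an inadequate strut, or else through at least two cut points on adequate struts, since it must return to the strip where it started. There are at most $w(\bk)$ such circles. By~\eqref{eq:bracket}, each circle lowers the minimal $q$-degree by one.
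\end{proof}

\subsection{The bounds}
By Lemma~\ref{lem:crossing}, $\tC(D_N)$ is equivalent to a multi-cone of pieces $\hh^{i'}\qq^{j'+\kappa_DN}D_\bk$ with $i'\ge\|\bk\|$ and $j'\ge0$. If $\tH_{i,j}(D_N)\ne0$, then some piece has homology in bi-degree $(i,j)$. By Lemma~\ref{lem:circles}, its $\bk$ satisfies
\begin{equation}\label{eq:state}
i\ge\|\bk\|,\qquad j\ge-w(\bk),
\end{equation}
and the second inequality is strict unless $\bk=0$. For an integer $k\ge0$ we have $k\le\frac12k^2+\frac12$ and $2k\le\frac12k^2+2$, as well as $k\le k^2$ and $2k\le k^2+1$. Summing over the struts gives
\[
w(\bk)\le\tfrac12\|\bk\|+\tfrac12\chi_D+\tfrac32\chin_D,\qquad w(\bk)\le\|\bk\|+\chin_D .
\]
Together with~\eqref{eq:state}, these prove the three general bounds.

Let $D$ be B-adequate. If $\bk\neq0$, then $j>-w(\bk)\ge-i$. If $\bk=0$, then $j\ge0$. So $j=-i$ is possible only for $i=0$.

Finally, Theorem~\ref{thm:mainD} gives $\tH_{0,0}(D_N)\cong\tH_{0,0}(D_1)$. The complex $\tC(D_1)$ is one-dimensional in bi-degree $(0,0)$. It vanishes in bi-degree $(1,-1)$, because by adequacy a resolution with one A-splicing has $\kappa_D-1$ circles. Hence $\dim\tH_{0,0}(D_N)=1$. \qed

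\section{Proofs for B-reduction and for inadequate diagrams}

In this section every B-circle has color $N$. By Propositions~\ref{prp:flat} and~\ref{prp:exchange}, in $h$-degrees $i\le N-1$ we may compute with the flat network and make exchanges freely.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Deleting a circle with one foot removes a kink and does not change the link, so Theorem~\ref{thm:bounds} applies.

Let the struts $v$ and $v'$ both join $c$ to $c'$. They cut the annulus between these circles into two discs; choose one of them. Its boundary contains an arc of $c$ and an arc of $c'$. Use exchanges to slide off these arcs, past $v$, all feet of struts which lie outside the annulus. The part of the network between the two boxes is then a complex $T$ of $(2N,2N)$-tangles.

Each term of $Tt_k$ has fewer endpoints on the right than on the left, so $P_{2N}Tt_k\simeq0$. Lemma~\ref{lem:test} gives $P_{2N}TP_{2N}\simeq P_{2N}T$, which deletes the box of $v'$. Now slide the feet back. Thus deleting $v'$ preserves the shifted homology for $i\le N-1$, for every $N$.
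\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inadequate}]
Let $v$ have both feet on $c$. It cuts one of the two discs bounded by $c$ into two parts. Choose one part, bounded by $v$ and an arc of $c$. Use exchanges to slide off this arc all feet of struts which lie on the other side of $c$. One side of the box of $v$ is now attached to a complex with no other endpoints. Every term of that complex contains a turnback, so the network is contractible.
\end{proof}

\end{document}
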